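\documentclass[12pt,fleqn]{article}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{A short proof of Steffen's theorem on circular flow numbers of regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}



\maketitle

\begin{abstract}
{\small{Steffen proved that a non-bipartite $(2t+1)$-regular graph has circular flow number $2+\frac{2}{2t-1}$
exactly when it can be made bipartite by deleting a 1-factor. We give a short self-contained proof.
It uses neither balanced valuations nor a case analysis of flow values.
The lower bound $2+\frac{2}{2t-1}$ for non-bipartite graphs, on which the original proof depends,
follows from the same argument.}}
\end{abstract}

\section{Introduction}

Graphs are finite and loopless, and parallel edges are allowed. A $k$-regular graph is class 1 if it has a proper
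edge-coloring with $k$ colors, and class 2 otherwise. We identify a 1-factor with its set of edges.

Given an orientation of a graph $G$, let $E^+(v)$ and $E^-(v)$ be the sets of edges that leave and enter the vertex $v$,
respectively. For $f : E(G) \rightarrow \mathbb{R}$ put
\[ \delta f(v) = \sum_{e \in E^+(v)} f(e) - \sum_{e \in E^-(v)} f(e). \]
A flow is a function $\phi$ with $\delta\phi = 0$. It is a nowhere-zero $r$-flow if all its absolute values lie in $[1,r-1]$.
A flow remains a flow when an edge is reversed and its value is negated. So we may either fix the orientation in advance,
or choose it such that all values of a given nowhere-zero flow are positive.
The circular flow number $F_c(G)$ is the infimum of the numbers $r \geq 2$ for which $G$ has a nowhere-zero $r$-flow.
If it is finite, then it is attained, because for a fixed orientation the sets of nowhere-zero $r$-flows are compact and nested.

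For cubic graphs, Tutte described the two smallest flow numbers in structural terms.

\begin{theorem} [\cite{Tutte_1949, Tutte_1954}] \label{cubic}
The cubic graphs with a nowhere-zero 3-flow are the bipartite ones, and those with a nowhere-zero 4-flow are the class 1 ones.
\end{theorem}

Steffen extended both statements to all odd degrees.

\begin{theorem} [\cite{Steffen_2001}] \label{gap}
Let $G$ be a $(2t+1)$-regular graph, $t \geq 1$. Then $F_c(G) = 2+\frac{1}{t}$ if $G$ is bipartite, and
$F_c(G) \geq 2+\frac{2}{2t-1}$ otherwise.
\end{theorem}

\begin{theorem} [\cite{Steffen_2015}] \label{main}
Let $G$ be a $(2t+1)$-regular graph, $t \geq 1$, which is not bipartite. Then $F_c(G) = 2+\frac{2}{2t-1}$ if and only if
$G-F$ is bipartite for some 1-factor $F$ of $G$.
\end{theorem}

It follows that $(2t+1)$-regular graphs with circular flow number at most $2+\frac{2}{2t-1}$ are class 1.
Mattiolo and Steffen \cite{Mattiolo_Steffen} showed that this bound is best possible.

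The only earlier proof of Theorem \ref{main} known to us is the one in \cite{Steffen_2015}. It quotes three results:
Jaeger's characterization of flows by balanced valuations \cite{Jaeger}, an integrality lemma from \cite{Steffen_2001},
and Theorem \ref{gap}. The 1-factor and the bipartition are then verified by going through the possible flow values at a vertex
and at the two ends of an edge.

This paper proves Theorem \ref{main} from the definitions. Of the three quoted results only integrality is needed, and we include its
short proof. The case analysis is replaced by one observation on signs, Lemma \ref{signs}. Since this lemma holds for
real-valued flows, it can be applied to a rescaled flow, and this yields the lower bound of Theorem \ref{gap} as well.

Several ingredients are known. Lemma \ref{rounding} is the classical integrality property of flows with its usual proof,
see e.g.~\cite{Kang_Payor}. Our construction of a flow from a 1-factor is an instance of Tutte's passage from modular to
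integer flows \cite{Tutte_1949, Tutte_1954}; for circular flows see \cite{GTZ}. Li, Naserasr, Wang and Zhu \cite{LNWZ} use flows
modulo $4t$ and regular bipartite graphs in a related way for signed eulerian graphs.
Subtracting the midpoint of the range of a flow is the idea behind balanced valuations \cite{Jaeger}, and it appears
explicitly in the proof of Lemma 2.1 of \cite{Jafari}. The edges with the middle value form the 1-factor already in
\cite{Steffen_2015}, and Schubert and Steffen \cite{Schubert_Steffen} split the edges at this value to prove a version of
Theorem \ref{gap} for signed graphs. Our contribution is Lemma \ref{signs} and the short route through it.

\section{The characterization of $(2t+1)$-regular graphs with circular flow number $\leq 2+\frac{2}{2t-1}$}

Throughout, $t \geq 1$ is an integer. Since $2+\frac{2}{2t-1} = 1 + \frac{2t+1}{2t-1}$, multiplication by $2t-1$ shows that
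$F_c(G) \leq 2+\frac{2}{2t-1}$ if and only if $G$ has a flow with all absolute values in $[2t-1,2t+1]$.
We need two lemmas.

\begin{lemma} \label{rounding}
Let $G$ be an oriented graph and $f : E(G) \rightarrow \mathbb{R}$. If $\delta f$ is integer-valued, then there is an
integer-valued function $g$ on $E(G)$ with $\delta g = \delta f$ and $\lfloor f \rfloor \leq g \leq \lceil f \rceil$.
\end{lemma}
{\bf Proof.} Among the real functions $g$ with $\delta g = \delta f$ and $\lfloor f \rfloor \leq g \leq \lceil f \rceil$,
of which $f$ is one, choose one with the fewest non-integer edges. As $\delta g$ is integer-valued, no vertex meets exactly one
such edge. So if there are any, they contain a circuit. Traverse it, and increase $g$ on the forward edges and decrease $g$ on the
backward edges, all at the same rate, until some value first becomes an integer. This preserves $\delta g$ and the bounds,
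contrary to the choice of $g$.
\hfill $\square$

\begin{lemma} \label{signs}
Let $\phi$ be a flow on an oriented $(2t+1)$-regular graph $G$ with all values in $[2t-1,2t+1]$, and let
$F = \{e : \phi(e) = 2t\}$. Then $F$ is a matching and $G-F$ is bipartite.
\end{lemma}
{\bf Proof.} Put $f(e) = \phi(e) - 2t$. Every vertex $v$ has odd degree, and so
\[ |\delta f(v)| = 2t \cdot \Big| |E^+(v)| - |E^-(v)| \Big| \geq 2t. \]
But $\delta f(v)$ is a sum of only $2t+1$ terms $\pm f(e)$, each in $[-1,1]$. Hence at most one term is zero, and no term
has the sign opposite to that of $\delta f(v)$. The first fact says that $F$ is a matching. An edge of $G-F$ contributes
terms of opposite signs at its two ends. So by the second fact, the sign of $\delta f$ is a proper 2-coloring of $G-F$.
\hfill $\square$

\medskip

Theorem \ref{main} is immediate from the next statement: for a non-bipartite graph, part 2 turns the inequality of part 1
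into an equality.

\begin{theorem} \label{both}
Let $G$ be a $(2t+1)$-regular graph.\\
1) $G-F$ is bipartite for some 1-factor $F$ if and only if $F_c(G) \leq 2+\frac{2}{2t-1}$.\\
2) If $F_c(G) < 2+\frac{2}{2t-1}$, then $G$ is bipartite.
\end{theorem}
{\bf Proof.} 1) ($\leftarrow$) Some orientation of $G$ has a flow $\phi$ with all values in $[2t-1,2t+1]$. By Lemma \ref{rounding}
we may take $\phi$ integer-valued. An odd number of odd integers cannot sum to zero, so every vertex meets an edge of even value,
that is, of value $2t$. Thus the matching $F$ of Lemma \ref{signs} is a 1-factor, and $G-F$ is bipartite.\\[.2cm]
($\rightarrow$) Direct the edges of $G-F$ from one side of a bipartition to the other, and direct those of $F$ arbitrarily.
Let $f$ be $2t$ on $F$ and $2t+1$ elsewhere. At every vertex $v$,
\[ \delta f(v) = \pm 2t(2t+1) \pm 2t \equiv 0 \pmod{4t}. \]
As $0 < f < 4t$, Lemma \ref{rounding} applied to $\frac{1}{4t}f$ gives $g : E(G) \rightarrow \{0,1\}$ with $4t\,\delta g = \delta f$.
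So $f - 4tg$ is a flow, and its values lie in $\{2t,\, 2t+1,\, -2t,\, -(2t-1)\}$. Hence $F_c(G) \leq 2+\frac{2}{2t-1}$.\\[.2cm]
2) Some orientation of $G$ has a flow $\phi$ with all values in $[1,q]$, where $q < \frac{2t+1}{2t-1}$. For each of the infinitely many
$\lambda \in [2t-1,\frac{2t+1}{q}]$, the flow $\lambda\phi$ has all values in $[2t-1,2t+1]$. Since $G$ is finite, we can choose
$\lambda$ such that none of these values is $2t$. Lemma \ref{signs} then applies with $F = \emptyset$, and $G$ is bipartite.
\hfill $\square$

\medskip

By K\"onig's theorem \cite{Koenig}, every regular bipartite graph is class 1. Giving $F$ a color of its own, we recover
the consequence for edge-colorings.

\begin{corollary} [\cite{Steffen_2015}]
Every $(2t+1)$-regular class 2 graph $G$ satisfies $F_c(G) > 2+\frac{2}{2t-1}$.
\end{corollary}

\section{Circular flow numbers of bipartite graphs}

Theorem \ref{gap} was not used above, and Theorem \ref{both}.2 is its non-bipartite case. The bipartite case takes one more
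application of Lemma \ref{rounding}.

\begin{corollary} [\cite{Steffen_2001}]
If $G$ is $(2t+1)$-regular and bipartite, then $F_c(G) = 2+\frac{1}{t}$.
\end{corollary}
{\bf Proof.} Consider a nowhere-zero $r$-flow with positive values. At any vertex $v$, one of $E^+(v)$ and $E^-(v)$ has at least $t+1$
edges and the other has at most $t$. Thus $t+1 \leq t(r-1)$, that is, $r \geq 2+\frac{1}{t}$.

For the upper bound, direct all edges from one side of $G$ to the other. The constant function $f = \frac{t}{2t+1}$ satisfies
$\delta f(v) = \pm t$, so Lemma \ref{rounding} gives $g : E(G) \rightarrow \{0,1\}$ with $\delta g = \delta f$.
The flow $\frac{2t+1}{t}(f-g)$ takes only the values $1$ and $-(1+\frac{1}{t})$.
\hfill $\square$

\end{document}
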